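\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{On finitely generated profinite groups: subsets of finite index and automatic continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nikolov and Segal proved that every homomorphism from a finitely generated profinite group $G$ to a finite group is continuous. We replace the finite group by a separable group with a bi-invariant metric. If such a group is connected and contains a dense image of $G$, then it is abelian. If $G$ has finite lower rank, then all homomorphisms from $G$ to such groups are continuous precisely when every open subgroup of $G$ has finite abelianization. In that case the theorem also extends from subgroups to arbitrary subsets: whenever finitely many translates of $X$ cover $G$, a fixed power of $X^{-1}X$ contains an open subgroup, the exponent depending only on the lower rank. The method shows too that $G$ is Ulam stable as a discrete group. An example shows that automatic continuity fails for totally disconnected locally compact targets.
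\end{abstract}

\section*{Contents}

\noindent\S1. Introduction

\noindent\S2. The Key Theorem

\noindent\S3. Colourings and approximate homomorphisms

\noindent\S4. Proof of the Key Theorem

\noindent\S5. Finding generators, 1: the soluble layer

\noindent\S6. Finding generators, 2: the semisimple layer

\noindent\S7. A dense commensurated subgroup

\section{Introduction}

Let $G$ be a topologically finitely generated profinite group. By a theorem of Nikolov and Segal \cite{NS1}, $G$ is \emph{strongly complete}: its subgroups of finite index are open. So a homomorphism from $G$ to a profinite group cannot fail to be continuous. How much of the structure of the target does this really need?

One feature of profinite groups is that they are \emph{SIN groups}: they are Hausdorff, and the conjugation-invariant neighbourhoods of $1$ form a base at $1$. Every group with a bi-invariant metric is SIN. Besides compact metrizable groups and countable discrete groups, the separable examples include the unitary groups of separable $C^*$-algebras, those of finite von Neumann algebras with separable predual, and the full groups of countable probability measure preserving equivalence relations. These typically have no proper open subgroups and no finite-dimensional representations, so that results about subgroups of $G$ say nothing about homomorphisms into them. Following \cite{DT}, a topological group has \emph{invariant automatic continuity} if every homomorphism from it to a separable SIN group is continuous.

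Abelian groups such as $\mathbb{Z}_p$ lack this property. We therefore consider \emph{FAb} groups, those in which no open subgroup has an infinite continuous abelian quotient. Recall also that $G$ has \emph{lower rank at most $r$} if its $r$-generator open subgroups form a base for the neighbourhoods of $1$. We can work in a somewhat larger class. Let $\mathfrak{L}_r$ consist of the profinite groups $G$ having a closed abelian normal subgroup $A$ such that $G/A$ has lower rank at most $r$, and put $\mathfrak{L}=\bigcup_r\mathfrak{L}_r$.

\begin{theorem}\label{iac}
A finitely generated profinite group in $\mathfrak{L}$ has invariant automatic continuity if and only if it is FAb.
\end{theorem}

The class $\mathfrak{L}$ contains the compact $p$-adic analytic groups, the groups $\mathrm{SL}_n(\widehat{\mathbb{Z}})$, and all Cartesian products of pairwise non-isomorphic finite simple groups. For $p\geq5$ it contains $\mathrm{SL}_n(\mathbb{F}_p[[t]])$ and the Nottingham group \cite{LuSh}.

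The next result needs no hypothesis on the lower rank.

\begin{theorem}\label{dense}
Let $G$ be a finitely generated profinite group and $\phi:G\rightarrow L$ an abstract homomorphism with dense image, where $L$ is a separable SIN group.

\emph{(i)} If $L$ has no proper open subgroup of finite index, in particular if $L$ is connected, then $L$ is abelian.

\emph{(ii)} If the open subgroups of finite index in $L$ have bounded index, then $\phi(U')=1$ for some open subgroup $U$ of $G$. Hence $L$ is virtually abelian, and $L$ is finite if $G$ is FAb.
\end{theorem}

\begin{corollary}\label{quot}
Let $L$ be a non-abelian, topologically finitely generated SIN group with no proper open subgroup of finite index. Then $L$ is not an abstract quotient of any profinite group.
\end{corollary}

\noindent Indeed, if a profinite group maps onto $L$, we lift finitely many topological generators of $L$ and apply Theorem \ref{dense}(i) to the closed subgroup generated by the lifts. For example, the full group of the ergodic hyperfinite equivalence relation is connected and topologically finitely generated \cite{KT}. So it is not a quotient of an ultraproduct of finite groups, although it has a dense locally finite subgroup.

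\subsection*{Subsets of finite index}

Say that a subset $X$ of $G$ has \emph{finite index} if finitely many left translates of $X$ cover $G$. We assume nothing about measurability. Write $D^{\ast k}$ for the set of products of $k$ elements of a set $D$.

\begin{theorem}\label{sets}
For each $r$ there exists $h=h(r)$ with the following property. If $G\in\mathfrak{L}_r$ and $X$ is a subset of finite index in $G$, then $(X^{-1}X)^{\ast h}$ contains the derived group of an open subgroup of $G$. If $G$ is FAb then $(X^{-1}X)^{\ast h}$ contains an open subgroup.
\end{theorem}

The content lies in the uniformity. If $m$ translates of $X$ cover $G$, it is elementary that $(X^{-1}X)^{\ast 2m}$ is a subgroup of finite index, to which strong completeness applies when $G$ is finitely generated. In Theorem \ref{sets} the exponent does not depend on $m$. For abelian groups, statements of this kind go back to Bogolyubov and F\o lner \cite{F}, and their proofs use an invariant mean on all subsets. No such mean exists on a group like $\mathrm{SL}_2(\mathbb{Z}_p)$.

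\subsection*{Approximate homomorphisms}

Let $L$ be a group with a bi-invariant metric $\rho$. A map $\phi:G\rightarrow L$ is an \emph{$\varepsilon$-homomorphism} if $\rho(\phi(xy),\phi(x)\phi(y))\leq\varepsilon$ for all $x,y\in G$. The following is a stable form of strong completeness, and it is new already for finite $L$.

\begin{theorem}\label{approx}
For each $r$ there exists $c=c(r)$ with the following property. Let $G\in\mathfrak{L}_r$ be FAb, let $L$ be a separable group with a bi-invariant metric $\rho$, and let $\phi:G\rightarrow L$ be an $\varepsilon$-homomorphism, where $\varepsilon>0$. Then $G$ has an open normal subgroup $V$ such that
\[
\rho(\phi(gv),\phi(g))\leq c\,\varepsilon\qquad(g\in G,\ v\in V).
\]
\end{theorem}

Give $\mathrm{U}(n)$ the operator norm metric. For $\sigma\in\mathrm{Sym}(n)$ and $\tau\in\mathrm{Sym}(N)$ with $n\leq N$, define their distance to be $1-|\{i\leq n\mid\sigma(i)=\tau(i)\}|/N$.

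\begin{corollary}\label{ulam}
For each $r$ there exists $c'=c'(r)$ such that, for every FAb group $G\in\mathfrak{L}_r$, every $n$ and every $\varepsilon>0$,

\emph{(i)} each $\varepsilon$-homomorphism $G\rightarrow\mathrm{U}(n)$ is uniformly within $c'\varepsilon$ of a continuous homomorphism $G\rightarrow\mathrm{U}(n)$;

\emph{(ii)} each $\varepsilon$-homomorphism $G\rightarrow\mathrm{Sym}(n)$ is uniformly within $c'\varepsilon$ of a continuous homomorphism $G\rightarrow\mathrm{Sym}(N)$, for some $N\geq n$.
\end{corollary}

\subsection*{Limits of the results}

Some condition on the target is needed in Theorem \ref{iac}, since a field embedding $\mathbb{Q}_p\rightarrow\mathbb{C}$ maps $\mathrm{SL}_2(\mathbb{Z}_p)$ discontinuously into $\mathrm{SL}_2(\mathbb{C})$. One might still hope to allow totally disconnected locally compact targets. This would extend to commensurated subgroups the theorem of \cite{NS2} that normal subgroups of countable index in a finitely generated FAb profinite group are open. (A subgroup $H$ is \emph{commensurated} if $H\cap H^g$ has finite index in $H$ for every $g$.) The hope is unfounded.

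\begin{theorem}\label{example}
For each odd prime $p$ there is a finitely generated FAb pro-$p$ group $G\in\mathfrak{L}_3$ with a dense commensurated subgroup of countably infinite index. It has a discontinuous homomorphism to a second countable, totally disconnected, locally compact group.
\end{theorem}

We have not been able to remove the hypothesis $G\in\mathfrak{L}$ from Theorems \ref{iac}, \ref{sets} and \ref{approx}. In particular, we leave open whether every finitely generated FAb profinite group has invariant automatic continuity. Theorem \ref{dense} and the Key Theorem of \S2 are what we can prove for all finitely generated groups.

\subsection*{Arrangement of the paper}

All the positive results come from one covering theorem for normal subsets, the \emph{Key Theorem}. It is stated in \S2, where Theorems \ref{iac} and \ref{dense} are deduced from it. Section 3 treats Theorems \ref{sets} and \ref{approx} and Corollary \ref{ulam}. In \S4 we prove the Key Theorem, subject to two propositions that occupy \S\S5 and 6. The example is constructed in \S7, which can be read on its own.

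\subsection*{Historical remarks}

Strong completeness was proved by Serre for pro-$p$ groups and in general in \cite{NS1}. Our main tool is the pair of commutator theorems of Nikolov and Segal \cite{NS2} quoted in \S4, so our results depend on the classification of finite simple groups. That paper also determines when a finitely generated profinite group has a countably infinite quotient, which settles the case of discrete targets. We follow its plan of separating a soluble and a semisimple quotient; but its arguments concern normal subgroups, and give no bounds for subsets. Nikolov, Schneider and Thom \cite{NST} applied the same commutator theorems to invariant metrics, and showed that every compactification of a pseudofinite group has abelian identity component.

The use of sets with countably many translates covering the group to prove automatic continuity is due to Rosendal and Solecki \cite{RS}. The invariant version was introduced by Dowerk and Thom \cite{DT}. It was established for compact connected simple Lie groups in \cite{DD}, and for strongly just infinite profinite branch groups by Le Ma\^{\i}tre and Wesolek \cite{LW}.

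Lemma \ref{colour} is a finite form of an observation about thick sets that is familiar in model theory; see \cite{Gi} and \cite{Hr}. The passage to a finite quotient in Corollary \ref{ulam} is modelled on the treatment of $\mathrm{SL}_n(\mathbb{Z})$ in \cite{BOT} and \cite{BC}, where bounded generation plays the part of our Key Theorem.

\subsection*{Notation}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. For a subset $X$ of a group, $[X,y]$ is the set $\{[x,y]\mid x\in X\}$ and $X^{(s)}$ is the $s$th Cartesian power. The set $X$ is \emph{normal} if it is a union of conjugacy classes, and \emph{symmetric} if $X=X^{-1}$. For subgroups $H,K$, the group generated algebraically by all $[h,k]$ is $[H,K]$, and $H'=[H,H]$. In a profinite group, a bar denotes closure, and `generate' otherwise means `generate topologically'. Simple groups are finite and non-abelian.

\section{The Key Theorem}

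\noindent\textbf{Definition} A subset $W$ of a group $U$ is \emph{$\sigma$-thick} if $U$ is the union of countably many sets $C$, each satisfying $C^{-1}C\subseteq W$.

\medskip

Such a set contains $1$, so the sets $W^{\ast k}$ increase with $k$.

\begin{lemma}\label{thick}
Let $W$ be $\sigma$-thick in $U$.

\emph{(i)} The intersection of $W$ with a subgroup is $\sigma$-thick in that subgroup, and the image of $W$ in a quotient group is $\sigma$-thick in that quotient.

\emph{(ii)} If $(\mathbf{x}_\alpha)$ is a family in $U^{(s)}$ with uncountable index set, then $\mathbf{x}_\alpha^{-1}\mathbf{x}_\beta\in W^{(s)}$ for some $\alpha\neq\beta$.

\emph{(iii)} If $U$ is profinite then $\overline{W}$ contains an open normal subgroup of $U$.
\end{lemma}

\begin{proof}
Part (i) is clear. For (ii), the group $U^{(s)}$ is covered by countably many products $C_1\times\cdots\times C_s$ of the sets in the definition, and one of them contains two terms of the family. For (iii), Baire's theorem shows that some $\overline{C}$ has an interior point. Then $\overline{C}^{-1}\overline{C}$ is a neighbourhood of $1$ contained in $\overline{W}$.
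\end{proof}

\noindent\textbf{Key Theorem} \emph{For each $d$ there exists $k=k(d)$ with the following property. Let $U$ be a profinite group with a closed abelian normal subgroup $A$ such that $U/A$ is generated by $d$ elements. Let $W$ be a dense, symmetric, normal, $\sigma$-thick subset of $U$. Then $U'$ is closed and}
\[
U'\subseteq W^{\ast k}.
\]

Neither density nor $\sigma$-thickness is enough alone. In a product of infinitely many pairwise non-isomorphic simple groups, the restricted direct product is dense, and every open normal subgroup is $\sigma$-thick.

We grant the Key Theorem for the rest of this section and the next. Finite lower rank is used in just one place, to dispose of the density hypothesis.

\begin{proposition}\label{steinhaus}
Let $G\in\mathfrak{L}_r$ and let $W$ be a symmetric, normal, $\sigma$-thick subset of $G$. Then $G$ has an open subgroup $U$ such that $U'$ is closed and $U'\subseteq W^{\ast k(r)}$. If $G$ is FAb then $W^{\ast k(r)}$ contains an open normal subgroup of $G$.
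\end{proposition}

\begin{proof}
Let $A$ be as in the definition of $\mathfrak{L}_r$, and let $V$ be an open subgroup contained in $\overline{W}$. Choose an $r$-generator open subgroup $B/A$ of $VA/A$ and put $U=V\cap B$. Then $U$ is open and $U/(U\cap A)\cong B/A$. As $U$ is open and lies in $\overline{W}$, the set $W\cap U$ is dense in $U$, so the Key Theorem applies to it. When $G$ is FAb, the closed subgroup $U'$ has finite index; it is therefore open, and so is its core in $G$.
\end{proof}

Homomorphisms provide $\sigma$-thick sets as follows. Let $\phi:G\rightarrow L$ be a homomorphism to a separable SIN group, let $O$ be a neighbourhood of $1$ in $L$, and let $k\geq1$. Choose a symmetric, normal, open neighbourhood $O_1$ of $1$ with $O_1^{\ast2k}\subseteq O$, and set
\begin{equation}\label{W}
W=\phi^{-1}(O_1^{\ast2}).
\end{equation}
The translates $lO_1$, with $l$ in a countable dense set, cover $L$. Their preimages show that $W$ is $\sigma$-thick. It is also symmetric and normal, and $\phi(W^{\ast k})\subseteq O$.

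\medskip

\begin{proof}[Proof of Theorem \ref{iac}]
Suppose that $G\in\mathfrak{L}_r$ is FAb. Given $\phi$ and $O$, define $W$ by (\ref{W}) with $k=k(r)$. By Proposition \ref{steinhaus}, $\phi^{-1}(O)$ contains an open subgroup. Thus $\phi$ is continuous.

If $G$ is not FAb, then some open normal subgroup has infinite abelianization, so $G$ has an infinite virtually abelian continuous quotient. By \cite{NS2}, Corollary 1.12, a finitely generated profinite group with such a quotient has a countably infinite abstract quotient $Q$. With the discrete topology $Q$ is a separable SIN group, and $G\rightarrow Q$ is discontinuous because $Q$ is not compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
For each open subgroup $V$ of $G$ put $L_V=\overline{\phi(V)}$. Finitely many translates of this closed subgroup cover $L$, so it is open and of finite index. In case (i) take $U=G$. In case (ii) choose an open subgroup $U$ with $|L:L_U|$ as large as possible. Either way,
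\[
L_V=L_U\quad\text{for every open subgroup }V\leq U.
\]
Say $U$ is generated by $d$ elements. Given a neighbourhood $O$ of $1$ in $L$, define $W$ by (\ref{W}) with $k=k(d)$.

Let $u\in U$ and let $V\leq U$ be open. Since $\phi(u)\in L_V$, some $v\in V$ satisfies $\phi(uv^{-1})\in O_1$, so $W$ meets $uV$. Hence $W\cap U$ is dense in $U$, and the Key Theorem gives $\phi(U')\subseteq O$. As $O$ was arbitrary, $\phi(U')=1$. Therefore $L_U$ is abelian. If $G$ is FAb then $U'$ has finite index in $G$, so $\phi(G)$, and with it $L$, is finite.
\end{proof}

\section{Colourings and approximate homomorphisms}

The set $X^{-1}X$ in Theorem \ref{sets} need not be normal. However, just as a subgroup of finite index contains a normal one, we have

\begin{lemma}\label{colour}
Let $X$ be a subset of finite index in any group $G$, and put $D=X^{-1}X$. Then
\[
W=\{w\in G\mid w^g\in D^{\ast2}\text{ for all }g\in G\}
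\]
is symmetric, normal and $\sigma$-thick.
\end{lemma}

\begin{proof}
Only the last claim needs proof. Write $G=t_1X\cup\cdots\cup t_mX$, and let $\chi(g)$ be the least $i$ with $g\in t_iX$. Thus $\chi(g)=\chi(g')$ implies $g^{-1}g'\in D$. Now give each $x\in G$ the new colour
\[
\tau(x)=\{(\chi(g),\chi(xg))\mid g\in G\}\subseteq\{1,\ldots,m\}^{(2)}.
\]
There are finitely many new colours. Suppose that $\tau(x)=\tau(y)$, and let $g\in G$. Then there exists $g'\in G$ with $\chi(g')=\chi(g)$ and $\chi(yg')=\chi(xg)$, and so
\[
(x^{-1}y)^g=\left((xg)^{-1}(yg')\right)\cdot\left(g'^{-1}g\right)\in D^{\ast2}.
\]
Hence $C^{-1}C\subseteq W$ for each fibre $C$ of $\tau$.
\end{proof}

Theorem \ref{sets} follows from this lemma and Proposition \ref{steinhaus}, with $h(r)=2k(r)$.

\medskip

\begin{proof}[Proof of Theorem \ref{approx}]
For $x\in G$ write $|x|=\rho(\phi(x),1)$. Since $\rho$ is bi-invariant, we have
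\begin{align}
|x^{-1}y|&=\rho(\phi(x)\phi(x^{-1}y),\phi(x))\leq\varepsilon+\rho(\phi(y),\phi(x)),\label{e1}\\
\rho(\phi(xg),\phi(g))&\leq\varepsilon+|x|,\qquad\rho(\phi(gx),\phi(g))\leq\varepsilon+|x|.\label{e2}
\end{align}
It follows that $|x^g|=|g^{-1}\cdot xg|\leq2\varepsilon+|x|$ and $|xy|\leq\varepsilon+|x|+|y|$.

Cover $L$ by countably many sets of diameter at most $\varepsilon$. Let $W$ be the union of all the sets $(C^{-1}C)^g$, where $C$ is the preimage of one of these and $g\in G$. Then $W$ is symmetric, normal and $\sigma$-thick, and $|w|\leq4\varepsilon$ for $w\in W$, by (\ref{e1}) and the bound for conjugates. Put $k=k(r)$. Proposition \ref{steinhaus} provides an open normal subgroup $V\subseteq W^{\ast k}$, and $|v|\leq5k\varepsilon$ for $v\in V$. By (\ref{e2}) we may take $c=5k+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ulam}]
We use the case of finite groups, due to Kazhdan \cite{K} and to Becker and Chapman \cite{BC} respectively. There is an absolute constant $c_0$ such that a $\delta$-homomorphism from a finite group to $\mathrm{U}(n)$ is uniformly within $c_0\delta$ of a homomorphism to $\mathrm{U}(n)$, and one to $\mathrm{Sym}(n)$ is uniformly within $c_0\delta$ of a homomorphism to $\mathrm{Sym}(N)$ for some $N\geq n$.

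Given $\phi$, let $V$ be as in Theorem \ref{approx}, and define $\psi$ on $G/V$ by evaluating $\phi$ on a transversal. Then $\psi$ is a $(c+1)\varepsilon$-homomorphism, and $\psi(gV)$ is within $c\varepsilon$ of $\phi(g)$ for each $g$. So $c'=c+c_0(c+1)$ will do.
\end{proof}

\section{Proof of the Key Theorem}

\subsection*{The general idea}

If $y\in W^{\ast b}$ then $[U,y]\subseteq W^{\ast2b}$, because $W$ is normal and symmetric. By \cite{NS2}, the derived group is a bounded product of the sets $[U,y]$ as $y$ runs over a generating set. Our task is therefore to find boundedly many generators of $U$ inside a bounded power of $W$.

For a pro-$p$ group, density achieves this at once, since the generating $d$-tuples form an open set. In general they do not, and density only yields elements that generate a prescribed finite quotient. We use $\sigma$-thickness to deal with all but finitely many obstructions to generation, and density to remove those that remain. This can be done directly in a soluble and a semisimple layer at the top of $U$. A second theorem from \cite{NS2} takes care of everything below these layers.

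\subsection*{The ingredients}

For a profinite group $U$, let $\mathcal{T}$ be the set of open normal subgroups $T$ such that $U/T$ is \emph{almost simple}, that is, $S\leq U/T\leq\mathrm{Aut}(S)$ for a simple group $S$. Put
\[
U_0=\bigcap_{T\in\mathcal{T}}T,\qquad R=\overline{U'''},\qquad N=RU_0,
\]
where $U_0=U$ if $\mathcal{T}$ is empty.

\begin{proposition}\label{NS}
\emph{(\cite{NS2}, Theorems 1.6 and 1.7)} For each $n$ there exists $f(n)$ with the following property. Let $U$ be a profinite group that can be generated by $n$ elements, let $H$ be a closed normal subgroup, and let $\{y_1,\ldots,y_n\}$ be a symmetric subset of $U$. Suppose that either

\emph{(a)} the $y_i$ generate $U$, or

\emph{(b)} $H\leq U_0$, and the $y_i$ generate $U$ both modulo $H$ and modulo $\overline{U'}$.

\noindent Then $[H,U]=([H,y_1]\cdots[H,y_n])^{\ast f(n)}$.
\end{proposition}

\noindent Repetitions among the $y_i$ are harmless, because $1\in[H,y_i]$.

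In the next two statements, $U$ is a $d$-generator profinite group and $W$ is a dense, symmetric, normal, $\sigma$-thick subset of $U$.

\medskip

\noindent\textbf{Proposition 5.1} \emph{There are $t(d)$ elements of $W$ that generate $U$ modulo $R$, where $t(d)$ depends only on $d$.}

\medskip

\noindent\textbf{Proposition 6.1} \emph{There is a closed normal subgroup $N_1$ of $U$, of finite index in $N$, such that $N_1\subseteq W^{\ast b}U_0$, where $b=8f(4)$.}

\subsection*{The proof}

\begin{proposition}\label{gens}
For each $d$ there exists $\kappa=\kappa(d)$ such that, if $W$ is a dense, symmetric, normal, $\sigma$-thick subset of a $d$-generator profinite group $U$, then $U$ is generated by $\kappa$ elements of $W^{\ast\kappa}$.
\end{proposition}

\begin{proof}
Fix generators $g_1,\ldots,g_d$ of $U$. We build finite sets $Y_1\subseteq Y_2\subseteq Y_3$, and write $K_j$ for the closed subgroup generated by $Y_j$.

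\emph{Step 1.} By Proposition 5.1 there is a set $Y_1\subseteq W$ of size at most $t=t(d)$ with $K_1R=U$.

\emph{Step 2.} Let $N_1$ be as in Proposition 6.1. Since $K_1N=U$, the closed subgroup $K_1N_1$ has finite index, so it contains an open normal subgroup $V$ of $U$. As $W$ is dense, it meets each coset $g_iV$. Adjoin to $Y_1$ one element of each $W\cap g_iV$ to obtain $Y_2\subseteq W$. Then $K_2N_1$ contains $V$ and all the $g_i$, so $K_2N_1=U$.

\emph{Step 3.} Consequently $g_i\in K_2z_iU_0$ for suitable $z_i\in W^{\ast b}$. Let $Y_3$ consist of the elements of $Y_2$, the $z_i$, and their inverses. This is a symmetric subset of $W^{\ast b}$ of size at most $n=2(t+2d)$. It generates $U$ modulo $U_0$, and also modulo $\overline{U'}$ because $R\leq\overline{U'}$.

\emph{Step 4.} Put $a=2bnf(n)$. Case (b) of Proposition \ref{NS} shows that $[U_0,U]$ is a closed subgroup contained in $W^{\ast a}$. Case (a), applied to $K_3$, shows the same for $K_3'$. Now $U=U_0K_3$, and $U_0$ is central modulo $[U_0,U]$. Therefore
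\[
U'=[U_0,U]K_3'\subseteq W^{\ast2a},
\]
and $U'$ is closed. In particular $R\leq U'$, so $U=K_1U'$. Write $g_i\in K_1c_i$ with $c_i\in U'$. Then $Y_1\cup\{c_1,\ldots,c_d\}$ generates $U$, and we may take $\kappa=\max\{t+d,2a\}$.
\end{proof}

\begin{proof}[Proof of the Key Theorem]
Apply Proposition \ref{gens} to $U/A$ and the image of $W$. Lifting the generators and adjoining inverses, we obtain a symmetric set $\{y_1,\ldots,y_n\}\subseteq W^{\ast\kappa}$, with $n=2\kappa$, which generates a closed subgroup $K$ such that $U=AK$.

Each map $x\mapsto[x,y_i]$ is a continuous endomorphism of the abelian group $A$. Hence
\[
B=[A,y_1]\cdots[A,y_n]
\]
is a closed subgroup of $A$. The elements $u\in U$ with $[A,u]\subseteq B$ form a closed set, and they form a subgroup because, for $x\in A$,
\[
[x,uv]=[x,u][x^u,v],\qquad[x,u^{-1}]=[x^{u^{-1}},u]^{-1}.
\]
This subgroup contains $A$ and the $y_i$, so it is $U$. Thus $B=[A,U]$, and it follows that $U'=BK'$. By case (a) of Proposition \ref{NS}, $K'$ is a product of $nf(n)$ sets of the form $[K,y_i]$. So $U'$ is compact, and is contained in $W^{\ast k}$ for $k=2\kappa n(1+f(n))$.
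\end{proof}

\section{Finding generators, 1: the soluble layer}

In this section and the next, $U$ is a $d$-generator profinite group, $W$ is a dense, symmetric, normal, $\sigma$-thick subset of $U$, and $\mathcal{T}$, $U_0$, $R$, $N$ are as in \S4.

\begin{proposition}
There are $t(d)$ elements of $W$ that generate $U$ modulo $R$, where $t(d)$ depends only on $d$.
\end{proposition}

We need two known results.

\begin{itemize}
\item (Mann \cite{M}) For each $d$ there is a positive integer $e=e(d)$ such that a $d$-generator prosoluble group has at most $n^e$ maximal open subgroups of index $n$, for every $n$.

\item (Mycielski \cite{My}) If $\Omega$ is a standard Borel space with a non-atomic probability measure and $Z\subseteq\Omega\times\Omega$ is a null set, then there is an uncountable set $P\subseteq\Omega$ such that $(x,y)\notin Z$ for all distinct $x,y\in P$.
\end{itemize}

\begin{proof}
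If $U$ is finite then $W=U$ and $d$ elements suffice. Assume that $U$ is infinite, and put $s=e(d)+2$. Then $U^{(s)}$ is compact metrizable and its Haar measure has no atoms.

Let $\mathcal{M}$ be the set of maximal open subgroups of $U$ that contain $R$. Since $U/R$ is soluble,
\[
\sum_{M\in\mathcal{M}}|U:M|^{-s}\leq\sum_{n\geq2}n^{-2}<\infty.
\]
Let $E$ be the set of $s$-tuples that lie in $M^{(s)}$ for only finitely many $M\in\mathcal{M}$. By the Borel--Cantelli lemma $E$ has measure $1$, so the pairs $(\mathbf{x},\mathbf{y})$ with $\mathbf{x}^{-1}\mathbf{y}\notin E$ form a null set. Mycielski's theorem gives an uncountable subset of $U^{(s)}$ in which $\mathbf{x}^{-1}\mathbf{y}\in E$ for any two distinct members $\mathbf{x},\mathbf{y}$. By Lemma \ref{thick}(ii), there exists $\mathbf{w}\in E\cap W^{(s)}$.

Only finitely many members of $\mathcal{M}$ contain all the entries of $\mathbf{w}$. Choose an open normal subgroup $V$ of $U$ contained in each of them. As $W$ is dense, it contains $d$ elements that generate $U$ modulo $V$. No member of $\mathcal{M}$ contains both these elements and the entries of $\mathbf{w}$. Since every proper closed subgroup lies in a maximal open one, these $s+d$ elements generate $U$ modulo $R$.
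\end{proof}

\section{Finding generators, 2: the semisimple layer}

\begin{proposition}
There is a closed normal subgroup $N_1$ of $U$, of finite index in $N$, such that $N_1\subseteq W^{\ast b}U_0$, where $b=8f(4)$.
\end{proposition}

The argument of \S5 is not available here, as a finitely generated product of simple groups can have too many maximal subgroups. But since $W$ is normal, it will be enough to find two elements of $W$ that generate almost every simple factor separately.

For $T\in\mathcal{T}$ let $S_T$ denote the socle of $U/T$.

\begin{lemma}\label{product}
The natural map identifies $N/U_0$ with $\prod_{T\in\mathcal{T}}S_T$. Each simple group is isomorphic to $S_T$ for only finitely many $T$.
\end{lemma}

\begin{proof}
The outer automorphism group of a simple group is soluble of derived length at most $3$ (see \cite{NS2}, \S1.3). So the image of $R$ in $U/T$ is $S_T$, and $N/U_0$ is a closed subdirect product of the $S_T$. If it were proper, its projection to some finite subproduct would be proper. In a proper subdirect product of finitely many simple groups, two of the projections have the same kernel. Thus $N\cap T=N\cap T'$ for some $T\neq T'$. This is impossible, because $T$ is the centralizer in $U$ of $N/(N\cap T)$.

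The second claim holds because the finitely generated group $U$ has only finitely many continuous homomorphisms to a given finite group $\mathrm{Aut}(S)$.
\end{proof}

\begin{lemma}\label{pairs}
For each simple group $S$ there are $m(S)\geq1$ pairs $\mathbf{p}_0(S),\ldots,\mathbf{p}_{m(S)-1}(S)$ in $S^{(2)}$ such that $\mathbf{p}_i(S)^{-1}\mathbf{p}_j(S)$ generates $S$ whenever $i\neq j$, and $m(S)\rightarrow\infty$ as $|S|\rightarrow\infty$.
\end{lemma}

\begin{proof}
Let $\delta(S)>0$ be the proportion of pairs in $S^{(2)}$ that fail to generate $S$. By the theorem of Dixon, Kantor--Lubotzky and Liebeck--Shalev (see \cite{LiSh}), $\delta(S)\rightarrow0$ as $|S|\rightarrow\infty$. Put $m(S)=\lceil1/\delta(S)\rceil$ and choose the pairs one at a time. When $j<m(S)$ of them have been chosen, they exclude a proportion at most $j\delta(S)<1$ of the candidates for the next. (The condition is symmetric in $i$ and $j$, since inverting both entries preserves generation.)
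\end{proof}

\begin{proof}[Proof of Proposition 6.1]
For each real number $\alpha\in[0,1)$, Lemma \ref{product} allows us to choose $\mathbf{x}_\alpha\in N^{(2)}$ whose component in $S_T$ is
\[
\mathbf{p}_{\lfloor\alpha m(S_T)\rfloor}(S_T)\qquad\text{for every }T\in\mathcal{T}.
\]
By Lemma \ref{thick}(ii), there exist $\alpha\neq\beta$ such that $\mathbf{x}_\alpha^{-1}\mathbf{x}_\beta=(w_1,w_2)$ has both entries in $W$. The images of $w_1,w_2$ generate $S_T$ whenever $m(S_T)\geq|\alpha-\beta|^{-1}$. By Lemmas \ref{product} and \ref{pairs}, the set $\mathcal{T}_1$ of such $T$ is cofinite in $\mathcal{T}$.

Define $N_1$ by $N_1/U_0=\prod_{T\in\mathcal{T}_1}S_T$. It is closed and normal in $U$, and has finite index in $N$. For each $T\in\mathcal{T}_1$, case (a) of Proposition \ref{NS} gives
\[
S_T=\left([S_T,w_1][S_T,w_1^{-1}][S_T,w_2][S_T,w_2^{-1}]\right)^{\ast f(4)}.
\]
The form of this product is the same for all $T$, so we may solve in all the components at once:
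\[
N_1=\left([N_1,w_1][N_1,w_1^{-1}][N_1,w_2][N_1,w_2^{-1}]\right)^{\ast f(4)}U_0.
\]
Each of the $4f(4)$ factors $[N_1,w_i^{\pm1}]$ lies in $W^{\ast2}$, and the proposition follows.
\end{proof}

This completes the proof of the Key Theorem, and so of Theorems \ref{iac}, \ref{dense}, \ref{sets} and \ref{approx}.

\section{A dense commensurated subgroup}

It remains to prove Theorem \ref{example}. Let $p$ be an odd prime and let $P$ be the kernel of $\mathrm{SL}_2(\mathbb{Z}_p)\rightarrow\mathrm{SL}_2(\mathbb{F}_p)$. This is a uniform pro-$p$ group of dimension $3$, so it has lower rank at most $3$. It is FAb, since its $\mathbb{Q}_p$-Lie algebra is perfect. Let $\Lambda=\mathbb{F}_p[[P]]$ be the completed group algebra and $\omega$ its augmentation ideal. Our group is
\[
G=\Lambda\rtimes P,
\]
with $P$ acting by right multiplication. It is a pro-$p$ group in $\mathfrak{L}_3$, generated by $P$ and $1\in\Lambda$.

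Put $P_n=P\cap(1+\omega^n)$. As $a^{p^j}-1=(a-1)^{p^j}$ for $a\in P$, the subgroup $P_n$ contains $P^{p^j}$ whenever $p^j\geq n$. Hence
\begin{equation}\label{index}
|P:P_n|\leq(pn)^3.
\end{equation}

The subgroups $\omega^n\rtimes P_n$ form a base for the neighbourhoods of $1$ in $G$. The closed derived group of $\omega^n\rtimes P_n$ contains the open subgroup $\overline{P_n'}$ of $P$. It also contains $\omega^nJ$, where $J$ is the kernel of $\Lambda\rightarrow\mathbb{F}_p[P/P_n]$. Since $J$ contains a power of $\omega$, this derived group is open. Thus $G$ is FAb.

The graded ring of $\Lambda$ with respect to the powers of $\omega$ is a polynomial ring in three variables over $\mathbb{F}_p$, and $\Lambda$ is a left and right Noetherian domain (\cite{DDMS}, Chapter 7). So the $\omega$-adic order function $v$ is a valuation, and it extends to the division ring of fractions $D$ of $\Lambda$. Write
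\[
O_n=\{x\in D\mid v(x)\geq n\},
\]
and let $D_0$ be the smallest division subring of $D$ containing $P$.

\begin{lemma}\label{baire}
$\Lambda$ is not contained in $D_0$.
\end{lemma}

\begin{proof}
Call a set $Z\subseteq D$ \emph{sparse} if $v$ is bounded below on $Z$ and the number of cosets of $O_n$ that meet $Z$ is bounded by a polynomial in $n\geq1$. By (\ref{index}), $P$ is sparse. If $Z_1$ and $Z_2$ are sparse and $j$ is a positive integer, then the sets
\[
Z_1-Z_2,\qquad Z_1Z_2,\qquad\{z^{-1}\mid z\in Z_1,\ v(z)\leq j\}
\]
are sparse. This is clear for the first. For the others it follows from the identities
\[
xy-x'y'=(x-x')y+x'(y-y'),\qquad x^{-1}-x'^{-1}=x^{-1}(x'-x)x'^{-1},
\]
which show that the result is determined modulo $O_n$ by the arguments modulo $O_{n+l}$, for a constant $l$.

Starting from $P$ and applying these operations repeatedly, we obtain countably many sparse sets, whose union is $D_0$. The closure in $\Lambda$ of $Z\cap\Lambda$ meets the same cosets of $\omega^n=O_n\cap\Lambda$ as does $Z\cap\Lambda$. On the other hand, each coset of $\omega^m$ contains at least $p^{n-m}$ cosets of $\omega^n$ for $n\geq m$. Therefore $Z\cap\Lambda$ is nowhere dense in $\Lambda$ whenever $Z$ is sparse, and the lemma follows from Baire's theorem.
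\end{proof}

Now consider the right $P$-module $I=D/O_0$. Quotients of elements from a countable dense subset of $\Lambda$ are dense in $D$ for the valuation topology, so $I$ is countable. The coset $x+O_0$ is fixed by $P_n$ as soon as $n\geq-v(x)$. Hence, if we give $I$ the discrete topology,
\[
L=I\rtimes P
\]
is a second countable, totally disconnected, locally compact group, with compact open subgroup $P$.

Choose $\mu\in\Lambda\setminus D_0$ and $\xi\in D\setminus O_0$. The elements $1$ and $\mu$ are linearly independent in the right $D_0$-vector space $D$. So there is a right $D_0$-linear map $\lambda:D\rightarrow D$ with $\lambda(1)=0$ and $\lambda(\mu)=\xi$. Define
\[
\theta:\Lambda\rightarrow I,\qquad\theta(x)=\lambda(x)+O_0.
\]
Because $P\subseteq D_0$, this is a homomorphism of $P$-modules. It vanishes on the dense subring $\mathbb{F}_p[P]$ of $\Lambda$, while $\theta(\mu)\neq0$. Together with the identity map on $P$, it therefore defines a discontinuous homomorphism $\phi:G\rightarrow L$.

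Finally, put $H=\phi^{-1}(P)=\ker\theta\rtimes P$. This is a proper dense subgroup of $G$. It is commensurated, as the preimage of a compact open subgroup, and its index is at most $|I|$. If the index were finite then $H$ would be open, by Serre's theorem, and so could not be both proper and dense. Thus $|G:H|$ is countably infinite, and Theorem \ref{example} is proved.

\end{document}
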